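\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}

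\begin{document}

\title[Triangular tilting modules via coresolutions]{Triangular tilting modules via coresolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A standardly stratified algebra carries a distinguished tilting module, its characteristic tilting module.
Tsukamoto recently proved that the tilting modules arising in this way are exactly those whose indecomposable summands have triangular supports, and that such a module determines the standard modules and all the partial orders giving rise to it.
In this paper, we give a short and elementary proof of this theorem.
Nakayama's lemma shows that the highest summand occurs only in degree zero of a minimal coresolution, and repeating this observation produces the standard filtrations of the projective modules.
The argument never changes the algebra, and it does not require the module to have finite projective dimension.
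\end{abstract}

\maketitle

\section{Introduction}

Quasi-hereditary algebras \cite{CPS1} and the more general standardly stratified algebras \cite{CPS2,D,ADL} provide an algebraic framework for highest weight theory.
Their definition involves a finite dimensional algebra $A$ together with a partial order $\unlhd$ on the labels of its simple modules $S(1),\dots,S(n)$.
The order singles out a quotient $\Delta(i)$ of each indecomposable projective module $P(i)$, the \emph{standard module}, and one requires $P(i)$ to be filtered by standard modules in a way that respects the order.
Different orders can produce the same standard modules, in which case they are said to define the same \emph{standardly stratified structure}.

Ringel \cite{R} attached to each quasi-hereditary algebra a \emph{characteristic tilting module}.
\'Agoston, Happel, Luk\'acs and Unger \cite{AHLU} and Xi \cite{Xi} did the same for standardly stratified algebras.
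It is natural to ask which tilting modules are obtained in this way.
For quasi-hereditary algebras, an answer was found by Adachi, Chan, Kimura and Tsukamoto \cite{ACKT}, and the general case was settled by Tsukamoto \cite{T}.
Following \cite{T}, a basic tilting module is \emph{triangular} if it can be written as $T(1)\oplus\dots\oplus T(n)$, with each $T(i)$ indecomposable, in such a way that for some partial order $\unlhd$ all composition factors $S(j)$ of $T(i)$ satisfy $j\unlhd i$.
Our aim is a short proof of the following result.

\begin{theorem}[{\cite[Theorem~1.2]{T}}; see Theorem~\ref{thm:main} and Section~\ref{sec:structure}]\label{thmA}
Over a basic finite dimensional algebra $A$, the characteristic tilting modules of the standardly stratified structures are exactly the triangular tilting modules.
A triangular tilting module $T$ has only one triangular labelling $T(1),\dots,T(n)$ and arises from only one structure, which is described as follows.
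\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\preceq_T$ be the reflexive and transitive relation generated by the pairs $(j,i)$ with $[T(i):S(j)]\ne0$.
Then $\preceq_T$ is a partial order, and a partial order belongs to the structure if and only if it contains $\preceq_T$.
Thus $\preceq_T$ is the least member of the structure.
\item For each $i$, the trace of $P(i)$ in $T(i)$ is isomorphic to $\Delta(i)$.
\end{enumerate}
\end{theorem}

The substance of the theorem is that triangularity forces $A$ to be standardly stratified.
To our knowledge, the only earlier proof is the one in \cite{T}.
Like \cite{ACKT}, it relies on idempotent truncation.
One removes a \emph{minimal} vertex, proves that $T\varepsilon$ is tilting over the resulting algebra $\varepsilon A\varepsilon$, and lifts the standard modules back to $A$ by the theory of idempotent ideals \cite{APT} (see \cite[Propositions~4.14 and~4.15]{T}).
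The induction is closed by a second characterization of characteristic tilting modules, in terms of rejects and costratifying systems \cite[Theorem~3.5]{T}.

We start instead from a \emph{maximal} vertex, say $n$, with idempotent $e_n$.
Since $T(n)$ is the only summand that involves $S(n)$, Nakayama's lemma confines it to degree zero in a minimal finite $\add T$-coresolution of a module $X$ (Lemma~\ref{lem:cancel}).
The trace $Xe_nA$ is therefore a direct sum of copies of $T(n)e_nA$.
The choice $X=P(n)$ identifies $T(n)e_nA$ with $\Delta(n)$, and it follows that $X/Xe_nA$ is always coresolved by the remaining summands (Proposition~\ref{prop:step}).
Repeating this step gives the standard filtrations.
Truncation, lifting, rejects and costratifying systems all disappear from the proof.
So does the hypothesis that $T$ has finite projective dimension, which becomes part of the conclusion.
The only result on stratified algebras that we quote is the existence of the characteristic tilting module, which is needed to state the theorem.

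Several ingredients have precedents.
Descending from the top of the order is the direction of Ringel's criterion for quasi-hereditary algebras \cite[Appendix]{R}.
As explained in \cite[Introduction]{ACKT}, that criterion requires one to check that successive quotients of $T$ are again tilting.
Filtrations by traces are a standard tool \cite{DR}, as is the cancellation of invertible entries in a complex; see \cite{G} for its use in minimal tilting complexes over a given highest weight category.
Lemma~\ref{lem:cancel} is related to two arguments in \cite{T}: Lemma~3.7 there applies Nakayama's lemma to an epimorphism between powers of an indecomposable module, and Proposition~4.11 examines the last occurrence of a summand in a minimal projective resolution.
Our passage from total to partial orders uses the idea of \cite[Proposition~4.9]{T}, and the formal deductions in Section~\ref{sec:structure} follow \cite[Propositions~5.6 and~5.8]{T}.
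No result of \cite{T} or \cite{ACKT} is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work with finitely generated right modules over a basic finite dimensional algebra $A$, and the ground field $k$ is arbitrary.
Let $1=e_1+\dots+e_n$ be a decomposition into primitive orthogonal idempotents, indexed by $\Lambda=\{1,\dots,n\}$.
The projective module $P(i)=e_iA$ has simple top $S(i)$.
Since $\Hom_A(P(i),M)\cong Me_i$, the trace of $P(i)$ in a module $M$ is $Me_iA$.
The \emph{support} of $M$ is $\supp M=\{i\in\Lambda\mid Me_i\ne0\}$, which is the set of labels of its composition factors.

As usual, $\add M$ consists of the summands of finite powers of $M$.
For a class $\X$ of modules, $\F(\X)$ consists of the modules having a finite filtration with factors in $\X$, and $\X^{\perp_1}$ consists of the modules $Y$ with $\Ext^1_A(X,Y)=0$ for all $X\in\X$.

\subsection{Finite coresolutions}
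A \emph{coresolution of length $r$} of $X$ by $\add M$ is an exact sequence
\[
0\to X\to M^0\to\dots\to M^r\to0\qquad(M^l\in\add M).
\]
We allow $r=-1$ when $X=0$.
The modules admitting such a sequence for some $r$ form the class $\cores(\add M)$.
The next lemma is well known (cf.\ \cite{AB,AR}), and we prove it for completeness.

\begin{lemma}\label{lem:cores}
Suppose that $\Ext^m_A(M,M)=0$ for all $m\ge1$, and let $\X=\cores(\add M)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\X\cap\X^{\perp_1}=\add M$.
\item $\X$ is closed under extensions, kernels of epimorphisms and direct summands.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X\in\X$, the first map of a coresolution gives an exact sequence
\begin{equation}\label{eq:first}
0\to X\to M_X\to X'\to0,
\end{equation}
where $M_X\in\add M$ and $X'$ has a shorter coresolution.
By induction on the length, $\Ext^m_A(X,M)=0$ for all $X\in\X$ and $m\ge1$.
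Hence $\add M\subseteq\X\cap\X^{\perp_1}$.
The reverse inclusion holds because \eqref{eq:first} splits when $X\in\X^{\perp_1}$.
This proves (1).

Let $0\to X\to Y\to Z\to0$ be exact.
If $X,Z\in\X$, then $X\to M_X$ extends to $Y$, since $\Ext^1_A(Z,M_X)=0$.
We obtain an embedding $Y\to M_X\oplus M_Z$ whose cokernel is an extension of $Z'$ by $X'$.
Thus $Y\in\X$, by induction on a common length of coresolutions of $X$ and $Z$.
If instead $Y,Z\in\X$, then $M_Y/X$ is an extension of $Y'$ by $Z$.
It therefore lies in $\X$, and so does $X$.

Finally, let $X=X_1\oplus X_2\in\X$, and let $f_s$ be a minimal left $\add M$-approximation of $X_s$.
As $\Ext^1_A(X',M)=0$, the map $X\to M_X$ is a left $\add M$-approximation.
It is thus isomorphic to the direct sum of $f_1$, $f_2$ and a map with source $0$.
So $f_s$ is injective and $\Cok f_s$ is a summand of $X'$.
Induction on the length gives $\Cok f_s\in\X$, whence $X_s\in\X$.
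\end{proof}

\subsection{Standard modules}
Given a partial order $\unlhd$ on $\Lambda$, set
\[
K(i)=\sum_{j\not\unlhd i}P(i)e_jA,\qquad \Delta(i)=P(i)/K(i),\qquad D_i=e_iAe_i/K(i)e_i .
\]
We add a superscript, as in $\Delta^\unlhd(i)$, when several orders are in use.
The \emph{standard module} $\Delta(i)$ is the largest quotient of $P(i)$ supported in $\{j\mid j\unlhd i\}$.
Its top is $S(i)$, so it is indecomposable and equals $\Delta(i)e_iA$.
Note also that $\Delta(i)e_i=D_i$.
We write $\Delta$ for the family of all standard modules, $\Delta(\rhd i)$ for the subfamily indexed by $\{j\mid j\rhd i\}$, and so on.
We put $\Y(\Delta)=\F(\Delta)^{\perp_1}$.

\begin{definition}
The pair $(A,\unlhd)$ is \emph{standardly stratified} when each $K(i)$ lies in $\F(\Delta(\rhd i))$.
A \emph{standardly stratified structure} is an equivalence class of such orders, two orders being equivalent when their standard modules at $i$ are isomorphic for every $i$.
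\end{definition}

The following familiar fact allows us to pass to total orders.

\begin{lemma}\label{lem:extension}
If $(A,\unlhd)$ is standardly stratified and $\le$ is a linear extension of $\unlhd$, then $K^\le(i)=K^\unlhd(i)$ for all $i$.
Hence $(A,\le)$ is standardly stratified, with the same standard modules.
\end{lemma}

\begin{proof}
The inclusion $K^\le(i)\subseteq K^\unlhd(i)$ holds by definition.
The module $K^\unlhd(i)$ is filtered by quotients of modules $P(j)$ with $j>i$.
It is therefore generated by the subspaces $K^\unlhd(i)e_j$ with $j>i$, and these lie in $K^\le(i)$.
\end{proof}

\subsection{Characteristic tilting modules}
Recall that $T$ is a \emph{tilting module} when
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $T$ has finite projective dimension,
\item $\Ext^m_A(T,T)=0$ for every $m\ge1$, and
\item $A_A$ belongs to $\cores(\add T)$.
\end{enumerate}

\begin{theorem}[\cite{AHLU,Xi}]\label{thm:existence}
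Let $(A,\le)$ be standardly stratified, where $\le$ is a total order.
Then $\F(\Delta)\cap\Y(\Delta)=\add T_\le$ for a basic tilting module $T_\le=\bigoplus_{i\in\Lambda}T_\le(i)$, whose summands $T_\le(i)$ are indecomposable and fit into exact sequences
\[
0\to\Delta(i)\to T_\le(i)\to X(i)\to0\qquad\text{with }X(i)\in\F(\Delta(<i)).
\]
\end{theorem}

Now let $(A,\unlhd)$ be standardly stratified for a partial order.
By Lemma~\ref{lem:extension} and Theorem~\ref{thm:existence}, for each $i$ there is an exact sequence
\begin{equation}\label{eq:characteristic}
0\to\Delta(i)\xrightarrow{\beta}Y\to X\to0
\qquad\text{with $Y\in\Y(\Delta)$ indecomposable and $X\in\F(\Delta)$.}
\end{equation}
In any such sequence, $\beta$ is a left $\Y(\Delta)$-approximation, since $\Ext^1_A(X,-)$ vanishes on $\Y(\Delta)$.
It is left minimal, since $\beta\ne0$ and $\End_A(Y)$ is local.
So $Y$ is determined up to isomorphism by $i$ and the family $\Delta$, and we denote it by $T_\unlhd(i)$.
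The \emph{characteristic tilting module} $T_\unlhd=\bigoplus_iT_\unlhd(i)$ thus depends only on the structure containing $\unlhd$.

For each linear extension $\le$ of $\unlhd$, we have $T_\unlhd(i)\cong T_\le(i)$, and this module is supported in $\{j\mid j\le i\}$ by Theorem~\ref{thm:existence}.
A partial order is the intersection of its linear extensions, so
\begin{equation}\label{eq:support}
\supp T_\unlhd(i)\subseteq\{j\mid j\unlhd i\}.
\end{equation}

\section{The support criterion}\label{sec:main}

In this section, we prove the converse of \eqref{eq:support}.

\subsection{Statement of the criterion}
A \emph{labelling} of a module $T$ is a decomposition $T=\bigoplus_{i\in\Lambda}T(i)$ into indecomposable modules.
It is \emph{triangular for} a partial order $\unlhd$ if $j\in\supp T(i)$ implies $j\unlhd i$.
For tilting modules, the following statement is \cite[Theorem~4.2]{T}.

\begin{theorem}\label{thm:main}
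For a labelling $T=\bigoplus_{i\in\Lambda}T(i)$ of an $A$-module and a partial order $\unlhd$ on $\Lambda$, the two conditions below are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The pair $(A,\unlhd)$ is standardly stratified and $T(i)\cong T_\unlhd(i)$ for all $i$.
\item The module $T$ satisfies \textup{(T2)} and \textup{(T3)}, and the labelling is triangular for $\unlhd$.
\end{enumerate}
When they hold, $T$ is a basic tilting module, and for all $i$ we have
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T(i)e_iA\cong\Delta(i)$;
\item $T(i)e_i\cong D_i$ as right $D_i$-modules, and $[T(i):S(i)]=\dim_kD_i/\dim_k\End_A(S(i))\ne0$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the criterion}
We begin with a lemma that needs no homological assumption.

\begin{lemma}\label{lem:cancel}
Let $e\in A$ be an idempotent, $N$ an indecomposable module with $Ne\ne0$, and $U$ a module with $Ue=0$.
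Then each $X\in\cores(\add(N\oplus U))$ fits into an exact sequence
\[
0\to X\to N^{\oplus r}\oplus U^0\to X'\to0
\]
with $r\ge0$, $U^0\in\add U$ and $X'\in\cores(\add U)$.
\end{lemma}

\begin{proof}
Choose a coresolution $0\to X\to M^0\to M^1\to\cdots$ by $\add(N\oplus U)$ of least total dimension, and write $M^l=N^{\oplus r_l}\oplus U^l$ with $U^l\in\add U$.
It suffices to show that $r_l=0$ for $l\ge1$.

Otherwise, let $l\ge1$ be the largest index with $r_l>0$.
Then $M^{l+1}e=0$, so the differential $d\colon M^{l-1}\to M^l$ maps $(Ne)^{\oplus r_{l-1}}$ onto $(Ne)^{\oplus r_l}$.
Projecting to one copy of $N$ in $M^l$, we find
\[
Ne=\sum_s f_s(Ne),
\]
where the $f_s\in\End_A(N)$ are components of $d$.
The radical of the local algebra $\End_A(N)$ is nilpotent and $Ne\ne0$, so the $f_s$ cannot all lie in the radical.
Hence some $f_s$ is invertible.
The corresponding summand $N$ of $M^{l-1}$ is then mapped by $d$ isomorphically onto a summand of $M^l$.
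Factoring out the exact subcomplex $N\to d(N)$ leaves a coresolution of $X$ of smaller total dimension, a contradiction.
\end{proof}

\begin{setup}\label{setup}
Assume condition (ii) of Theorem~\ref{thm:main}, and number the vertices so that the usual order $\le$ on $\Lambda$ extends $\unlhd$.
For $0\le j\le n$, let
\[
\X_j=\cores\bigl(\add(T(1)\oplus\dots\oplus T(j))\bigr),
\]
so that $\X_0=\{0\}$.
By (T2), Lemma~\ref{lem:cores} applies to each $\X_j$.
By triangularity, every module in $\X_{j-1}$ is annihilated by $e_j$.
\end{setup}

The next proposition removes the vertex $j$.

\begin{proposition}\label{prop:step}
In Setup~\ref{setup}, let $j\in\Lambda$ be such that $\Delta^\le(j)\in\X_j$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $T(j)e_jA\cong\Delta^\le(j)$.
\item If $X\in\X_j$, then $X/Xe_jA\in\X_{j-1}$ and $Xe_jA\cong\Delta^\le(j)^{\oplus r}$ for some $r\ge0$.
If $r>0$, then $\Hom_A(X,T(j))\ne0$.
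\end{enumerate}
\end{proposition}

\begin{proof}
The module $\Delta^\le(j)$ embeds in a direct sum of modules $T(l)$ with $l\le j$, and $\Delta^\le(j)e_j\ne0$.
Hence $T(j)e_j\ne0$.
For any $X\in\X_j$, Lemma~\ref{lem:cancel} now yields an exact sequence
\[
0\to X\xrightarrow{f}T(j)^{\oplus r}\oplus U\to X'\to0\qquad\text{with }U,X'\in\X_{j-1}.
\]
Since $e_j$ annihilates $U$ and $X'$, we have $f(Xe_j)=(T(j)e_j)^{\oplus r}$.
Thus $f$ restricts to an isomorphism
\begin{equation}\label{eq:trace}
Xe_jA\xrightarrow{\ \sim\ }(T(j)e_jA)^{\oplus r}.
\end{equation}
Factoring out these submodules and writing $C=T(j)/T(j)e_jA$, we get an exact sequence
\begin{equation}\label{eq:quotient}
0\to X/Xe_jA\to C^{\oplus r}\oplus U\to X'\to0.
\end{equation}

Take first $X=\Delta^\le(j)$.
Then $Xe_jA=X$ is indecomposable, so \eqref{eq:trace} forces $r=1$ and proves (1).
Moreover, \eqref{eq:quotient} becomes $C\oplus U\cong X'$, and so $C\in\X_{j-1}$.

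Now let $X\in\X_j$ be arbitrary.
The last two modules in \eqref{eq:quotient} lie in $\X_{j-1}$, which is closed under kernels of epimorphisms.
Hence $X/Xe_jA\in\X_{j-1}$.
By (1) and \eqref{eq:trace}, $Xe_jA\cong\Delta^\le(j)^{\oplus r}$.
If $r>0$, then \eqref{eq:trace} also shows that $f$ has a nonzero component $X\to T(j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (i) holds, then $T$ is a basic tilting module by Lemma~\ref{lem:extension} and Theorem~\ref{thm:existence}, and \eqref{eq:support} gives (ii).
We assume (ii), adopt Setup~\ref{setup}, and prove (i), (a) and (b).

\emph{Step 1: Proposition~\ref{prop:step} applies to every $j$.}
Put $I_j=\sum_{l>j}Ae_lA$ and $P_j(i)=P(i)/P(i)I_j$, so that
\[
P_n(i)=P(i),\qquad P_j(j)=\Delta^\le(j),\qquad P_{j-1}(i)=P_j(i)/P_j(i)e_jA .
\]
We show by descending induction on $j$ that $P_j(i)\in\X_j$ for all $i$.
For $j=n$, this follows from (T3), because $\X_n$ is closed under summands.
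If it holds for some $j\ge1$, then the case $i=j$ is the hypothesis of Proposition~\ref{prop:step}.
Part (2) of that proposition gives $P_{j-1}(i)\in\X_{j-1}$ for all $i$.

\emph{Step 2: $(A,\unlhd)$ is standardly stratified.}
By Proposition~\ref{prop:step}(1), $\Delta^\le(i)$ embeds in $T(i)$, so it is supported in $\{j\mid j\unlhd i\}$.
Hence $K^\unlhd(i)\subseteq K^\le(i)$.
The reverse inclusion holds by definition, so we may drop the superscripts.
Consider the filtration
\[
K(i)=P(i)I_i\supseteq P(i)I_{i+1}\supseteq\dots\supseteq P(i)I_n=0 .
\]
Its factors are the modules $P_j(i)e_jA$ with $j>i$.
By Proposition~\ref{prop:step}(2), such a factor is a direct sum of copies of $\Delta(j)$, and if it is nonzero, then the quotient $P_j(i)$ of $P(i)$ has a nonzero map to $T(j)$.
In that case $i\in\supp T(j)$, and so $i\lhd j$.
Therefore $K(i)\in\F(\Delta(\rhd i))$.

\emph{Step 3: $T$ is the characteristic tilting module.}
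Proposition~\ref{prop:step}(2) gives $\X_j\subseteq\F(\Delta)$ by induction on $j$.
Conversely, $\X_n$ contains every $\Delta(j)$ and is closed under extensions.
So $\F(\Delta)=\X_n$, and $T\in\Y(\Delta)$ by Lemma~\ref{lem:cores}(1).
Applying Proposition~\ref{prop:step} with $j=i$ and $X=T(i)$, we obtain (a) and an exact sequence
\[
0\to\Delta(i)\to T(i)\to T(i)/T(i)e_iA\to0
\]
of the form \eqref{eq:characteristic}.
Thus $T(i)\cong T_\unlhd(i)$.
Multiplying (a) by $e_i$ gives $T(i)e_i\cong\Delta(i)e_i=D_i$.
This proves (b), as $\dim_kMe_i=[M:S(i)]\dim_k\End_A(S(i))$ for every module $M$.
\end{proof}

\begin{remark}
A standardly stratified pair $(A,\unlhd)$ is quasi-hereditary precisely when $[\Delta(i):S(i)]=1$ for all $i$.
By (a) and (b), this means that $[T(i):S(i)]=1$ for all $i$.
So Theorem~\ref{thm:main} also contains the characterization of \cite{ACKT}, in the form given in \cite[Corollary~4.6]{T}.
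\end{remark}

\section{Recovering the standardly stratified structure}\label{sec:structure}

It remains to deduce the uniqueness statements and the description of the partial orders.

\begin{lemma}\label{lem:unique}
Let $T=\bigoplus_iT(i)=\bigoplus_iT'(i)$ be two labellings of a tilting module, triangular for $\unlhd$ and $\unlhd'$ respectively.
Then $T(i)\cong T'(i)$ for all $i$.
\end{lemma}

\begin{proof}
The Krull--Schmidt theorem provides a permutation $\sigma$ with $T'(i)\cong T(\sigma(i))$.
By Theorem~\ref{thm:main}(b), $\sigma(i)$ lies in $\supp T(\sigma(i))=\supp T'(i)$, so $\sigma(i)\unlhd' i$ for all $i$.
Following a cycle of $\sigma$ and using antisymmetry, we see that $\sigma$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Characteristic tilting modules are triangular by \eqref{eq:support}.
Conversely, let $T$ be a tilting module with a labelling that is triangular for some partial order.
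By Lemma~\ref{lem:unique}, it has no other triangular labelling.
The relation $\preceq_T$ is contained in this partial order, so it is antisymmetric and hence is itself a partial order.

Let $\mathcal O$ be the set of partial orders containing $\preceq_T$.
These are exactly the orders for which the labelling is triangular.
By Theorem~\ref{thm:main} and the uniqueness of the labelling,
\[
\mathcal O=\{\,{\unlhd}\mid (A,\unlhd)\text{ is standardly stratified and }T_\unlhd\cong T\,\}.
\]
As $\preceq_T$ belongs to $\mathcal O$, the module $T$ is a characteristic tilting module.
Since $T_\unlhd$ depends only on the structure containing $\unlhd$, the set $\mathcal O$ is a union of structures.
By Theorem~\ref{thm:main}(a), every order in $\mathcal O$ has the standard modules $T(i)e_iA$.
So $\mathcal O$ is a single structure, it is the only one with characteristic tilting module $T$, and it satisfies (1) and (2).
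\end{proof}

\end{document}
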